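# Prescribing the Cofinality Spectrum of the Infinite Symmetric Group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a group $G$, let $CF(G)$ be the set of infinite regular cardinals $\lambda$ for which some increasing $\lambda$-sequence of proper subgroups has union $G$. This is the *cofinality spectrum* of $G$. We study it for $S=\mathrm{Sym}(\omega)$, and call a set $C$ *realisable* if some c.c.c. partial order forces $CF(S)=C$.

Macpherson and Neumann [MN] showed that $\aleph_0\notin CF(S)$. The spectrum as a whole was first studied by Shelah and Thomas [ST], whose main theorem appears to have remained the best of its kind. It says that, under GCH, a set of regular uncountable cardinals is realisable if it has a largest element, contains its inaccessible limit points, and contains the successors of its singular limit points. They gave examples showing that the first and third hypotheses are not necessary. They left open the behaviour at inaccessible limit points, and the problem of characterising the realisable sets. Here are two consequences of our main theorem.

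**Theorem 1.1.** *Let $C$ be a nonempty set of regular uncountable cardinals.*

*(a) Assume GCH. If $\delta^+\in C$ for every limit point $\delta$ of $C$, then $C$ is realisable.*

*(b) If $C$ is countable, then $C$ is realisable if and only if $\operatorname{pcf}(C)=C$.*

By (a), inaccessible limit points can be omitted at will once their successors are included. Part (b) needs no assumption on cardinal arithmetic.

By a *semilattice* we mean a nonempty partial order $L$ with binary joins. It is *$\sigma$-directed* if every countable subset has an upper bound. An *ideal* of $L$ is a downward closed subset which is closed under binary joins. Define $CF(L)$ as for groups, with proper ideals in place of proper subgroups. Our main theorem is proved in ZFC.

**Theorem 1.2.** *Let $L$ be a $\sigma$-directed semilattice and let $C=CF(L)$. Suppose that $|L|\le\kappa=2^{<\kappa}$ and $\operatorname{cf}(\kappa)\in C$. Then some c.c.c. partial order forces $CF(S)=C$ and $2^{\aleph_0}=\kappa$.*

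If $C\ne\emptyset$, then a suitable strong limit $\kappa$ exists. Moreover, $CF(S)$ always has the form considered in the theorem. Indeed, $CF(S)=CF(L)$ for the semilattice $L$ of finitely generated subgroups of $S$. This semilattice is $\sigma$-directed by Galvin's theorem [G] that every countable subset of $S$ lies in a 2-generator subgroup. Thus a nonempty set is realisable exactly when it is the spectrum of a $\sigma$-directed semilattice in some c.c.c. extension.

To obtain explicit criteria, we attach three sets to a set $C$ of regular uncountable cardinals.

- $B$ is the set of limit points $\delta$ of $C$ such that $\delta^+\notin C$.
- $D$ is the set of singular members of $B$.
- $E=\{\operatorname{cf}(\gamma)\mid \gamma\in D\text{ or }D\text{ is stationary in }\gamma\}$.

**Theorem 1.3.** *Assume GCH. Let $C$ be a nonempty set of regular uncountable cardinals with the following properties.*

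(1.4)

*(a) $\operatorname{cf}(\delta)\in C$ for every $\delta\in B$.*

*(b) Every ordinal $\gamma$ of uncountable cofinality has a club subset $c$ such that, for each $\delta\in c\cap D$, all regular cardinals in $[\operatorname{cf}(\delta),\operatorname{cf}(\gamma)]$ belong to $C$.*

*(c) If $\mu\notin C$ is inaccessible, then $B$ is not stationary in $\mu$ and $E\cap\mu$ is bounded in $\mu$.*

*Then for every cardinal $\kappa\ge\sup C$ with $\operatorname{cf}(\kappa)\in C$, some c.c.c. partial order forces $CF(S)=C$ and $2^{\aleph_0}=\kappa$.*

The hypotheses of [ST, Theorem 1.3] imply (1.4), with $D=E=\emptyset$. For a large class of sets, Theorem 1.3 is exact. Call $C$ *admissible* if it satisfies (1.4)(a), and $\operatorname{cf}(\gamma)\in C$ whenever $D$ is stationary in a singular cardinal $\gamma$.

**Theorem 1.5.** *Assume GCH. Let $C$ be a nonempty set of regular uncountable cardinals which contains its Mahlo limit points, and suppose that $|D|\le\aleph_2$. For a cardinal $\kappa$, the following are equivalent.*

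*(a) Some c.c.c. partial order forces $CF(S)=C$ and $2^{\aleph_0}=\kappa$.*

*(b) $C$ is admissible, $\kappa\ge\sup C$ and $\operatorname{cf}(\kappa)\in C$.*

In particular, this solves the characterisation problem under GCH for all sets of size at most $\aleph_2$, and hence for all bounded subsets of $\aleph_{\omega_3}$. Theorem 3.13 extends it to larger $D$ under a reflection hypothesis. Some such hypothesis is needed, because there is a further obstruction which is present in the constructible universe.

**Theorem 1.6.** *Assume GCH and $\square_{\omega_3}$. Then there is an admissible set of size $\aleph_4$ which is not realisable.*

Section 2 contains the necessary conditions and the proof of Theorem 1.6. The remaining theorems are proved in Section 3. We do not obtain a ground model characterisation of all realisable sets. In particular, we do not know whether the semilattice can always be found in the ground model.

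From [ST] we take the idea of destroying a chain of subgroups by conjugating generic sequences, which rests in turn on [HHLS]. The main new ingredient is a generic factorisation of permutations. Constraints similar to admissibility are known for Tukey spectra of directed sets; see Isbell [I] and Benhamou [Be]. Benhamou and Jakob [BJ] use nowhere stationary sets to omit a stationary limit from a Tukey spectrum, and such supports also appear in Definition 3.10. Soukup [So] proved the analogue of Theorem 1.1(b) for certain additivity spectra, and we use one of his pcf lemmas.

A limit point of a set $X$ of ordinals is an ordinal $\delta>0$ with $\sup(X\cap\delta)=\delta$. We say that $X$ is stationary in $\gamma$ if $\operatorname{cf}(\gamma)>\omega$ and $X$ meets every club subset of $\gamma$. The ground model is $V$, and stronger conditions are smaller. For permutations, $=^*$ means equality outside a finite set. Given $C$, put
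$$Y=\{(\lambda,\xi)\mid \xi<\lambda\in C\}.$$
For $x\subseteq Y$ and a set $X$ of ordinals, write
$$x_\lambda=\{\xi\mid(\lambda,\xi)\in x\},\qquad \operatorname{supp}(x)=\{\lambda\mid x_\lambda\neq\emptyset\},\qquad x{\restriction}X=\{(\lambda,\xi)\in x\mid\lambda\in X\}.$$
Functions are identified with their graphs.

## 2. Some constraints on the spectrum

In this section, $\mathbb P$ is a c.c.c. partial order which forces $CF(S)=C$. We argue in $V$ unless we say otherwise. For each $\lambda\in C$, fix names $\langle\dot G^\lambda_\xi\mid\xi<\lambda\rangle$ for an increasing chain of proper subgroups with union $S$. The first lemma is a ground model version of [ST, Theorem 2.1].

**Lemma 2.1.** *If $A\subseteq C$ is countable, then $\operatorname{pcf}(A)\subseteq C$.*

*Proof.* Let $U$ be an ultrafilter on $A$, and let $\langle f_\alpha\mid\alpha<\mu\rangle$ be increasing and cofinal in $\prod A/U$, with $\mu$ regular. In the extension, put
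$$H_\alpha=\{g\in S\mid(\exists X\in U)(\forall\lambda\in X)\ g\in G^\lambda_{f_\alpha(\lambda)}\}.$$
These subgroups form an increasing chain. Its union is $S$, because every member of $\prod A$ is pointwise bounded by one from $V$.

Given $\alpha$, choose $g_\lambda\notin G^\lambda_{f_\alpha(\lambda)}$ for each $\lambda\in A$. By Galvin's theorem, all the $g_\lambda$ lie in some subgroup $\langle a,b\rangle$. No $G^\lambda_{f_\alpha(\lambda)}$ contains both $a$ and $b$, so $H_\alpha\ne S$. Hence $\mu\in C$. ∎

By a $\sigma$-ideal we mean a family of sets closed under subsets and countable unions. For a name $\dot g$ for a permutation, let
$$x(\dot g)=\{(\lambda,\xi)\in Y\mid\ \nVdash\dot g\in\dot G^\lambda_\xi\}.$$
Let $\mathcal I$ be the $\sigma$-ideal generated by these sets. It contains all singletons from $Y$. By the c.c.c., $x_\lambda$ is bounded in $\lambda$ for all $x\in\mathcal I$ and $\lambda\in C$. For $Z\subseteq Y$, let $\mathcal I|Z=\mathcal I\cap\mathcal P(Z)$, and let $\chi(Z)$ be the least size of a family generating $\mathcal I|Z$ as a $\sigma$-ideal.

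**Lemma 2.2.** *Let $\mu\notin C$ be regular and uncountable, and let $Z\subseteq Y$.*

*(1) If $\mathcal I|Z$ is the union of an increasing sequence $\langle\mathcal J_\alpha\mid\alpha<\mu\rangle$ of $\sigma$-ideals, then it equals one of them.*

*(2) $\operatorname{cf}(\chi(Z))\ne\mu$.*

*(3) If $|Z|=\mu$, then $\mathcal I|Z$ has a member of size $\mu$.*

*Proof.* (1) In the extension, put
$$H_\alpha=\{g\in S\mid(\exists x\in\mathcal J_\alpha)(\forall(\lambda,\xi)\in Z\setminus x)\ g\in G^\lambda_\xi\}.$$
This is an increasing chain of subgroups with union $S$, so one of its terms is $S$. By the c.c.c., there is a single $\alpha$ such that $\Vdash\dot H_\alpha=S$. For any name $\dot g$ for a permutation, there are countably many $x^n\in\mathcal J_\alpha$ such that it is forced that one of them witnesses $\dot g\in\dot H_\alpha$. Then $x(\dot g)\cap Z\subseteq\bigcup_nx^n$. Hence $\mathcal J_\alpha=\mathcal I|Z$.

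(2) Otherwise, enumerate a generating family in order type $\chi(Z)$. The $\sigma$-ideals generated by a cofinal $\mu$-sequence of proper initial segments contradict (1).

(3) Otherwise, enumerate $Z$ in order type $\mu$. The restrictions of $\mathcal I$ to the proper initial segments contradict (1). ∎

**Lemma 2.3 (GCH).** *If $\delta\in B$, then $\chi(Y{\restriction}\delta)=\delta$ and $\operatorname{cf}(\delta)\in C$.*

*Proof.* Put $\chi=\chi(Y{\restriction}\delta)$. For each $\lambda\in C\cap\delta$, the sections at $\lambda$ of a generating family are bounded sets covering $\lambda$. Hence $\chi\geq\delta$. Also $\chi\le2^\delta=\delta^+$, and $\chi\ne\delta^+$ by Lemma 2.2(2). Thus $\chi=\delta$.

Suppose that $\operatorname{cf}(\delta)=\omega$, and let $A\subseteq C\cap\delta$ be cofinal of order type $\omega$. A nonprincipal ultraproduct of $A$ has cofinality greater than $\delta$ and at most $2^\delta$. So $\delta^+\in C$ by Lemma 2.1, a contradiction. Therefore $\operatorname{cf}(\delta)$ is uncountable, and it lies in $C$ by Lemma 2.2(2). ∎

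**Lemma 2.4 (GCH).** *Let $A\subseteq C$ be infinite, with $|A|<\min A$. There is $f\in\prod A$ such that, if $X\subseteq A$ and $f{\restriction}X\in\mathcal I$, then $X$ has no limit point in $B$.*

*Proof.* Let $B'$ be the set of limit points of $A$ which lie in $B$. Then $|B'|\le|A|$. For $\delta\in B'$, let $\{x^{\delta,\zeta}\mid\zeta<\delta\}$ generate $\mathcal I|(Y{\restriction}\delta)$. For $\lambda\in A$, put $\lambda^-=\sup(A\cap\lambda)<\lambda$, and choose
$$f(\lambda)\in\lambda\setminus\bigcup\{x^{\delta,\zeta}_\lambda\mid\delta\in B',\ \zeta<\min(\delta,\lambda^-)\}.$$
This is possible because fewer than $\lambda$ bounded sets are removed.

Suppose that $f{\restriction}X\in\mathcal I$ and $\delta\in B'$. Since $\operatorname{cf}(\delta)>\omega$, there is $\eta<\delta$ with $f{\restriction}(X\cap\delta)\subseteq\bigcup_{\zeta<\eta}x^{\delta,\zeta}$. Then $\lambda^-<\eta$ for all $\lambda\in X\cap\delta$, so $X\cap\delta$ is bounded in $\delta$. ∎

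The part of the next theorem which concerns singular cardinals is essentially [ST, Theorems 2.15 and 2.19].

**Theorem 2.5 (GCH).** *Every realisable set is admissible.*

*Proof.* Lemma 2.3 gives (1.4)(a). Suppose that $D$ is stationary in a singular cardinal $\gamma$, and that $\mu=\operatorname{cf}(\gamma)\notin C$. Choose $A\subseteq C\cap(\mu,\gamma)$ cofinal of order type $\mu$, and take $f$ as in Lemma 2.4. By Lemma 2.2(3), $f{\restriction}X\in\mathcal I$ for some cofinal $X\subseteq A$. But $X$ has a limit point in $D$, a contradiction. ∎

*Proof of Theorem 1.6.* Fix a $\square_{\omega_3}$-sequence. Thus, for each limit $\alpha<\omega_4$, we have a club $c_\alpha\subseteq\alpha$ of order type at most $\omega_3$, and $c_\delta=c_\alpha\cap\delta$ at each limit point $\delta<\alpha$ of $c_\alpha$. Choose a stationary set $R\subseteq\omega_4$ of ordinals of cofinality $\omega_2$ on which $\operatorname{otp}(c_\alpha)$ has a constant value $\eta$. Let $\langle\eta_i\mid i<\omega_2\rangle$ be increasing, continuous and cofinal in $\eta$. For $\xi<\omega_2$, put
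$$T_\xi=\{\delta<\omega_4\mid\operatorname{cf}(\delta)=\omega_1\text{ and }\operatorname{otp}(c_\delta)=\eta_i\text{ for some }i<\xi\}.$$
Then $T_\xi$ is not stationary in any $\gamma<\omega_4$. This is clear if $\operatorname{cf}(\gamma)=\omega_1$. For larger cofinalities, note that at most $\aleph_1$ limit points of $c_\gamma$ lie in $T_\xi$.

Using ordinal arithmetic, write $\nu(\xi,\beta)=\aleph_{\omega_4\cdot(1+\xi)+\beta}$ for $\xi<\omega_2$ and $\beta<\omega_4$. Let $C$ consist of all infinite successor cardinals up to and including $\aleph_{\omega_4\cdot\omega_2+1}$, except for $\aleph_2$, $\aleph_3$ and the cardinals $\nu(\xi,\delta)^+$ with $\delta\in T_\xi$. Then $|C|=\aleph_4$ and
$$B=D=\{\nu(\xi,\delta)\mid\xi<\omega_2,\ \delta\in T_\xi\}.$$
The members of $D$ have cofinality $\aleph_1$. Also, $D$ can be stationary only in the cardinals $\nu(\xi+1,0)$, which have cofinality $\aleph_4$. So $C$ is admissible.

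Suppose that $C$ is realisable. Apply Lemma 2.4 to $A=\{\nu(\xi,\beta+2)\mid\xi<\omega_2,\ \beta<\omega_4\}$. This indexing identifies the resulting graph $f$ with $\omega_2\times\omega_4$, and identifies $\mathcal I|f$ with a $\sigma$-ideal $\mathcal J$. By the choice of $f$,

(2.6) if $\{\xi\}\times W\in\mathcal J$, then $W$ has no limit point in $T_\xi$.

By Lemma 2.2(3), for each $\beta<\omega_4$ there is an unbounded $X_\beta\subseteq\omega_2$ with $X_\beta\times\{\beta\}\in\mathcal J$. Since $2^{\aleph_2}<\aleph_4$, there are a set $X$ and an unbounded $W\subseteq\omega_4$ such that $X_\beta=X$ for all $\beta\in W$. Choose a limit point $\alpha\in R$ of $W$, and a cofinal set $W_0\subseteq W\cap\alpha$ of order type $\omega_2$.

The restriction of $\mathcal J$ to $X\times W_0$ has size at most $\aleph_3$. Since $\aleph_2,\aleph_3\notin C$, Lemma 2.2(2) shows that it is generated by a family $\{z^j\mid j<\omega_1\}$. For each $\beta\in W_0$, choose $j(\beta)<\omega_1$ with $X\times\{\beta\}\subseteq\bigcup_{j<j(\beta)}z^j$. The function $j(\beta)$ is constant on a cofinal set $W_1\subseteq W_0$, and so $X\times W_1\in\mathcal J$.

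For club many $i<\omega_2$, the $\eta_i$-th element of $c_\alpha$ is a limit point of $W_1$. Take such an $i$ of cofinality $\omega_1$, call this element $\delta$, and choose $\xi\in X$ above $i$. Then $\delta\in T_\xi$, contrary to (2.6). ∎

## 3. The main theorem

Fix $L$, $C$ and $\kappa$ as in Theorem 1.2. Since $L$ is $\sigma$-directed, $\aleph_0\notin C$. In particular, $\operatorname{cf}(\kappa)>\omega$.

We first describe the plan. The generic objects of an iteration will carry labels from $L$. Each ideal of $L$ will then determine an intermediate model, and hence a subgroup of $S$. Two kinds of stage let us pass back from subgroups to ideals. One kind factors a permutation depending on $d\vee e$ into permutations labelled $d$ and $e$. The other ensures that, in a chain of forbidden length, a single term contains all generic permutations with a given label.

Let $\mathbb C$ be the set of finite partial injections from $\omega$ to $\omega$, ordered by reverse inclusion. For $g\in S$, the map $q\mapsto q^{-1}g$ is an automorphism of $\mathbb C$. So if a permutation $a$ is $\mathbb C$-generic over a model containing $g$, then so is $a^{-1}g$.

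The next partial order comes from [ST, Lemma 2.13]. We include a proof of the property that we need.

**Definition 3.1.** Given permutations $\langle u_\alpha,v_\alpha\mid\alpha<\mu\rangle$, let $\mathbb Q(\bar u,\bar v)$ consist of the pairs $(h,F)$ such that $F\subseteq\mu$ is finite, $h$ is a permutation of a finite subset of $\omega$, and $\operatorname{dom}h$ is invariant under $u_\alpha$ and $v_\alpha$ for all $\alpha\in F$. Put $(h',F')\le(h,F)$ if $h\subseteq h'$, $F\subseteq F'$, and
$$h'(u_\alpha(n))=v_\alpha(h'(n))\quad\text{for all }\alpha\in F\text{ and }n\in\operatorname{dom}h'\setminus\operatorname{dom}h.$$

This definition is absolute. The order is $\sigma$-centred, since finitely many conditions with the same first coordinate have a common extension.

**Lemma 3.2.** *Work in an extension of $V$. Suppose that $\langle u_\alpha,v_\alpha\mid\alpha\in F\rangle$ is $\mathbb C^{2|F|}$-generic over $V$ for every finite $F\subseteq\mu$. Then $\mathbb Q(\bar u,\bar v)$ adds a permutation $\pi$ such that $\pi u_\alpha\pi^{-1}=^*v_\alpha$ for all $\alpha<\mu$.*

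*Proof.* Given $(h,F)$, a finite $F'\supseteq F$ and $m<\omega$, it suffices to find $(h',F')\le(h,F)$ with $m\in\operatorname{dom}h'$. Put $A=\operatorname{dom}h$. Let $\Delta\in V$ be the set of tuples $\langle p_\alpha,q_\alpha\mid\alpha\in F'\rangle$ of permutations of a common finite set $A'\supseteq A\cup\{m\}$ with the following property: if $A$ is invariant under $p_\alpha$ and $q_\alpha$ for all $\alpha\in F$, then some $\phi\in\mathrm{Sym}(A'\setminus A)$ satisfies $\phi p_\alpha=q_\alpha\phi$ on $A'\setminus A$ for all $\alpha\in F$.

We check that $\Delta$ is dense. Extend a given tuple to permutations of a common finite set $A_1\supseteq A\cup\{m\}$. We may assume that $A$ is invariant under those indexed by $F$. Let $\phi$ be an involution exchanging $A_1\setminus A$ with a set $X$ disjoint from $A_1$. For $\alpha\in F$, extend $p_\alpha$ to $X$ by $\phi q_\alpha\phi$, and extend $q_\alpha$ to $X$ by $\phi p_\alpha\phi$. Extend the other permutations by the identity. The result lies in $\Delta$.

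Hence $\langle u_\alpha,v_\alpha\mid\alpha\in F'\rangle$ extends a member of $\Delta$. With the corresponding $\phi$, take $h'=h\cup\phi$. ∎

We now build a finite support iteration $\langle\mathbb P_i,\dot{\mathbb Q}_k\mid i\le\kappa,\ k<\kappa\rangle$. Let $\mathbb B_i$ be the completion of $\mathbb P_i$, regarded as a complete subalgebra of $\mathbb B_j$ for $i\le j$. Let $\dot H_k$ name the generic filter on $\dot{\mathbb Q}_k$. The *entries* of a name $\dot g$ for a permutation are the Boolean values $\|\dot g(m)=n\|$. We identify names with the same entries.

At stage $k$, certain elements of $\mathbb B_{k+1}$ will receive labels from $L$. For an ideal $J\in V$ of $L$, let $\mathbb A^J_i$ be the complete subalgebra of $\mathbb B_i$ generated by the elements which received a label in $J$ before stage $i$. For $d\in L$, let $N^d_i$ be the set of names for permutations whose entries lie in $\mathbb A^J_i$, where $J=\{e\mid e\le d\}$.

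**Definition 3.3.** Each stage $k$ performs a *task* of one of two types.

(I) The task consists of $d,e\in L$ and $\dot g\in N^{d\vee e}_k$. Let $\dot{\mathbb Q}_k$ name $\mathbb C$, let $\dot a_k$ name the generic permutation, and let $\dot b_k$ name $\dot a_k^{-1}\dot g$. The entries of $\dot a_k$ receive the label $d$, and those of $\dot b_k$ receive the label $e$. We call $\dot a_k$ and $\dot b_k$ the *basic names* of stage $k$, with labels $d$ and $e$ respectively.

(II) The task consists of $d\in L$ and a sequence $\langle\dot u_\alpha,\dot v_\alpha\mid\alpha<\mu\rangle\in V$ of basic names with labels $\le d$, all from different stages below $k$. Let $\dot{\mathbb Q}_k$ name $\mathbb Q(\bar u,\bar v)$. Each value $\|\check q\in\dot H_k\|$ receives the label $d$, where $q=(h,F)$ for a finite permutation $h$ and a finite $F\subseteq\mu$.

We arrange that every task available at some stage is performed at $\kappa$ stages.

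To see that this is possible, note that the conditions of each iterand are ground model objects. So for $k<\kappa$, the c.c.c. order $\mathbb P_k$ has a dense subset of size at most $|k|+\aleph_0$. Hence at most $|L|\cdot2^{|k|+\aleph_0}\le\kappa$ tasks are available at stage $k$. They remain available afterwards, so the usual bookkeeping applies. The same count, together with the $\kappa$ stages of type (I), shows that $\mathbb P_\kappa$ forces $2^{\aleph_0}=\kappa$.

**Lemma 3.4.** *Every $\mathbb B_\kappa$-name for a permutation belongs to $N^d_\kappa$ for some $d\in L$. Every $\dot g\in N^{d\vee e}_\kappa$ is the product of two basic names, with labels $d$ and $e$.*

*Proof.* By induction, $\mathbb A^L_i=\mathbb B_i$. Indeed, the nonzero elements $b\wedge\|\check q\in\dot H_k\|$ with $b\in\mathbb B_k$ are dense in $\mathbb B_{k+1}$, and at a limit stage the union of the earlier algebras is dense.

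By the c.c.c., each element of $\mathbb A^J_\kappa$ lies in the complete subalgebra generated by countably many of the generators of $\mathbb A^J_\kappa$. Since $L$ is $\sigma$-directed, the first assertion follows. Since $\operatorname{cf}(\kappa)>\omega$, it also follows that each $\dot g\in N^{d\vee e}_\kappa$ lies in $N^{d\vee e}_k$ for some $k<\kappa$. The corresponding task of type (I) gives the factorisation. ∎

In the next two lemmas we fix an ideal $J\in V$ and write $\mathbb A_i=\mathbb A^J_i$.

**Lemma 3.5.** *Suppose that stage $k$ uses a label in $J$. Then $\dot{\mathbb Q}_k$ is equivalent to an $\mathbb A_k$-name, and there is a name $\dot K$ with the following properties.*

*(1) $\dot K$ is forced to be the image of $\dot H_k$ under an automorphism of $\dot{\mathbb Q}_k$ lying in $V^{\mathbb B_k}$.*

*(2) Every element of $\mathbb A_{k+1}$ has the form $\|\dot K\cap\dot W\ne\emptyset\|$, where $\dot W$ is an $\mathbb A_k$-name for a subset of $\dot{\mathbb Q}_k$.*

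*Proof.* The first assertion is trivial for type (I). For type (II), the entries of all the $\dot u_\alpha$ and $\dot v_\alpha$ lie in $\mathbb A_k$, and Definition 3.1 is absolute.

If the stage has type (I), with $d\notin J$ and $e\in J$, let $\dot K$ name the filter of finite restrictions of $\dot b_k$. In all other cases let $\dot K=\dot H_k$. Then (1) holds.

The elements of the form in (2) include those of $\mathbb A_k$ and are closed under arbitrary joins. They are also closed under complements, because a generic filter misses $W$ exactly when it contains a condition incompatible with every member of $W$.

It remains to see that they include the new generators. This is immediate except for type (I) with $d,e\in J$. In that case $d\vee e\in J$, so $\dot g$ is an $\mathbb A_k$-name. Now $b_k(m)=n$ holds exactly when $K$ meets $\{q\in\mathbb C\mid q(n)=g(m)\}$. ∎

Let $\operatorname{pr}_i(b)$ be the least element of $\mathbb B_i$ above $b$. This map preserves arbitrary joins, and $\operatorname{pr}_i(a\wedge b)=a\wedge\operatorname{pr}_i(b)$ for $a\in\mathbb B_i$. Let $\Gamma$ denote a generic filter on $\mathbb B_\kappa$. The next argument is of a kind familiar from matrix iterations [BS], [BF].

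**Lemma 3.6.** *Let $i\le j\le\kappa$.*

*(1) $\operatorname{pr}_i[\mathbb A_j]\subseteq\mathbb A_i$.*

*(2) Every permutation $r\in V[\Gamma\cap\mathbb B_i]\cap V[\Gamma\cap\mathbb A_j]$ belongs to $V[\Gamma\cap\mathbb A_i]$.*

*Proof.* We use induction on $j$, and may assume that $i<j$.

Suppose that $j=k+1$. By the induction hypothesis, it suffices to treat $i=k$. If stage $k$ uses no label in $J$, then $\mathbb A_{k+1}=\mathbb A_k$. Otherwise take $\dot K$ from Lemma 3.5. Over $V^{\mathbb B_k}$, any given condition of $\mathbb Q_k$ can be forced into $K$. Hence
$$\operatorname{pr}_k\|\dot K\cap\dot W\ne\emptyset\|=\|\dot W\ne\emptyset\|\in\mathbb A_k,$$
which proves (1).

For (2), Lemma 3.5 gives a family $\langle W_{m,n}\rangle\in V[\Gamma\cap\mathbb A_k]$ such that, for all $m$ and $n$, we have $r(m)=n$ if and only if $K$ meets $W_{m,n}$. Some $q\in K$ forces this statement over $V[\Gamma\cap\mathbb B_k]$. Then $r(m)=n$ if and only if $q$ is compatible with a member of $W_{m,n}$. This defines $r$ in $V[\Gamma\cap\mathbb A_k]$.

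Now let $j$ be a limit ordinal, and put $\mathbb A'=\bigcup_{l<j}\mathbb A_l$. Suppose that $W\subseteq\mathbb A'$, that $l<j$, and that $b\in\mathbb B_l$ is disjoint from $\bigvee W$. Then
$$b\le-\bigvee\operatorname{pr}_l[W]\le-\bigvee W,$$
and the middle term lies in $\mathbb A_l$ by the induction hypothesis. Since $\bigcup_{l<j}\mathbb B_l$ is dense in $\mathbb B_j$, it follows that $-\bigvee W$ is a join of elements of $\mathbb A'$. So the joins of subsets of $\mathbb A'$ form a complete subalgebra, which must be $\mathbb A_j$. As $\operatorname{pr}_i$ preserves joins, (1) follows.

For (2), choose a $\mathbb B_i$-name $\dot r$ and an $\mathbb A_j$-name $\dot s$ for $r$. Some $b\in\Gamma\cap\mathbb B_l$, with $i\le l<j$, forces $\dot r=\dot s$. Applying $\operatorname{pr}_l$, we obtain
$$b\wedge\|\dot r(m)=n\|=b\wedge\operatorname{pr}_l\|\dot s(m)=n\|.$$
Thus $r(m)=n$ if and only if $\operatorname{pr}_l\|\dot s(m)=n\|\in\Gamma$. By (1), $r\in V[\Gamma\cap\mathbb A_l]$, and the induction hypothesis applies. ∎

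**Lemma 3.7.** *$\mathbb P_\kappa$ forces $C\subseteq CF(S)$.*

*Proof.* For an ideal $J\in V$, let $S^J$ be the group of permutations of $\omega$ in $V[\Gamma\cap\mathbb A^J_\kappa]$. Suppose that $d\in L\setminus J$, and take a stage $k$ of type (I) at which both labels are $d$. Then $\mathbb A^J_{k+1}=\mathbb A^J_k\subseteq\mathbb B_k$, so $a_k\notin V[\Gamma\cap\mathbb A^J_{k+1}]$. By Lemma 3.6(2), $a_k\notin S^J$. Thus proper ideals give proper subgroups.

If $\langle J_\xi\mid\xi<\lambda\rangle\in V$ witnesses $\lambda\in CF(L)$, then the groups $S^{J_\xi}$ form an increasing chain. By Lemma 3.4, its union is $S$. ∎

**Lemma 3.8.** *$\mathbb P_\kappa$ forces $CF(S)\subseteq C$.*

*Proof.* Suppose that $\mu\notin C$ is regular, and that $p$ forces $\langle\dot G_\alpha\mid\alpha<\mu\rangle$ to be an increasing chain of proper subgroups with union $S$. Then $\mu$ is uncountable by [MN]. By the c.c.c., for every name $\dot g$ for a permutation we can define, in $V$,
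$$\rho(\dot g)=\min\{\alpha<\mu\mid p\Vdash\dot g\in\dot G_\alpha\}.$$
After discarding an initial segment of the chain, we may assume that $p$ forces $\dot G_0$ to contain all permutations of finite support.

We claim that, for each $d\in L$, the function $\rho$ is bounded below $\mu$ on the basic names with labels $\le d$. Suppose not. Since $\mu\ne\operatorname{cf}(\kappa)$, it is already unbounded on such names from the stages below some $k<\kappa$. Each stage has at most two basic names. So we can recursively choose such names $\dot u_\alpha,\dot v_\alpha$ for $\alpha<\mu$, all from different stages below $k$, with
$$\alpha\le\rho(\dot u_\alpha)<\rho(\dot v_\alpha).$$
Together with $d$, they form a task of type (II).

A basic permutation of stage $l$ is $\mathbb C$-generic over $V^{\mathbb B_l}$. So the hypothesis of Lemma 3.2 holds by the product lemma. Hence there is a name $\dot\pi$ such that $\Vdash\dot\pi\dot u_\alpha\dot\pi^{-1}=^*\dot v_\alpha$ for all $\alpha$. For $\alpha=\rho(\dot\pi)$, this gives $\rho(\dot v_\alpha)\le\rho(\dot u_\alpha)$, a contradiction. The claim is proved.

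Now define, in $V$,
$$J_\alpha=\{d\in L\mid\rho(\dot g)\le\alpha\text{ for all }\dot g\in N^d_\kappa\}.$$
These sets are downward closed and increase with $\alpha$. The factorisation in Lemma 3.4 shows that they are closed under joins. The same factorisation with $d=e$, together with the claim, shows that their union is $L$.

Since $\mu\notin CF(L)$, some $J_\alpha$ equals $L$. By Lemma 3.4, $p\Vdash\dot G_\alpha=S$, a contradiction. ∎

Lemmas 3.7 and 3.8 establish Theorem 1.2. The rest of the argument takes place in $V$ and consists of finding suitable semilattices.

Assume GCH, and let $C$ satisfy the hypotheses of Theorem 1.3. Then $E\subseteq C$. Indeed, if $\gamma\in D$, then $\operatorname{cf}(\gamma)\in C$ by (1.4)(a). If $D$ is stationary in $\gamma$, then every club in $\gamma$ contains a member of $D$ of cofinality less than $\operatorname{cf}(\gamma)$, and (1.4)(b) applies.

For $\lambda\in E$, let $\ell(\lambda)$ be the least infinite regular $\tau$ such that all regular cardinals in $[\tau,\lambda]$ belong to $C$. For $\lambda\in C\setminus E$, let $\ell(\lambda)=\lambda$. In either case $\ell(\lambda)$ is regular and uncountable, and it exceeds every regular $\mu<\lambda$ which is not in $C$.

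The next lemma converts accumulation at a point of $D$ into a large section. Its recursion resembles a walk on ordinals.

**Lemma 3.9.** *For every ordinal $\gamma$, there is a function $w_\gamma:\gamma\to[Y{\restriction}E]^{<\omega}$ with the following property. If $\delta\in D$, $\delta\le\gamma$ and $X\subseteq\delta$ is unbounded, then $x=\bigcup_{\beta\in X}w_\gamma(\beta)$ satisfies $|x_\lambda|\ge\ell(\lambda)$ for some $\lambda\in E$.*

*Proof.* We use induction on $\gamma$. At a successor, extend the previous function by the value $\emptyset$.

Let $\gamma$ be a limit ordinal of cofinality $\lambda$. Choose an increasing continuous sequence $\langle\gamma_i\mid i\le\lambda\rangle$ with $\gamma_0=0$ and $\gamma_\lambda=\gamma$. Call a limit ordinal $j\le\lambda$ *bad* if $\gamma_j\in D$. If $\lambda\notin E$, we can choose the sequence so that no $j$ is bad. If $\lambda\in E$, then by (1.4)(b) we can choose it so that every bad $j$ has $\operatorname{cf}(j)\ge\ell(\lambda)$. For $\gamma_i\le\beta<\gamma_{i+1}$, put
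$$w_\gamma(\beta)=\begin{cases}w_{\gamma_{i+1}}(\beta)\cup\{(\lambda,i)\}&\text{if }\lambda\in E,\\ w_{\gamma_{i+1}}(\beta)&\text{otherwise.}\end{cases}$$

Let $\delta$ and $X$ be given. If $\gamma_i<\delta\le\gamma_{i+1}$ for some $i$, apply the induction hypothesis to $X\setminus\gamma_i$. Otherwise $\delta=\gamma_j$ for a bad $j$. Then $\lambda\in E$, and $X$ meets at least $\operatorname{cf}(j)$ of the intervals $[\gamma_i,\gamma_{i+1})$. Hence $|x_\lambda|\ge\ell(\lambda)$. ∎

Put $\theta=\sup C$ and $w=w_{\theta+1}$.

**Definition 3.10.** Let $L_C$ be the family, ordered by inclusion, of all $x\subseteq Y$ such that:

(i) $|x_\lambda|<\ell(\lambda)$ for every $\lambda\in C$;

(ii) for every inaccessible $\nu$, the set $\operatorname{supp}(x)\cap\nu$ is nonstationary in $\nu$, and is bounded in $\nu$ if $\nu\in B$;

(iii) $w(\lambda)\subseteq x$ for every $\lambda\in\operatorname{supp}(x)$.

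This family is closed under countable unions, so it is a $\sigma$-directed semilattice. Every point of $Y$ lies in a countable member of $L_C$, obtained by closing under (iii).

**Lemma 3.11.**

*(1) If $\nu$ is an infinite cardinal with $\nu^+\notin C$, then $|\{x{\restriction}\nu^+\mid x\in L_C\}|\le\nu$. In particular, $|L_C|\le\theta$.*

*(2) Let $\mu\notin C$ be regular, and let $x$ be a union of $\mu$ members of $L_C$. Then $x$ satisfies (iii), and it satisfies (i) and (ii) at all cardinals above $\mu$. If these members have the same restriction to $\mu$, then $x\in L_C$.*

*Proof.* (1) Let $x\in L_C$. By (i), (iii) and Lemma 3.9, $\operatorname{supp}(x)$ has no limit point in $D$. By (ii), it has none in $B\setminus D$. Either $\nu\in B$ or $\nu$ is not a limit point of $C$, so $\operatorname{supp}(x)\cap\nu$ is bounded in $\nu$. Thus $x{\restriction}\nu\subseteq\beta\times\beta$ for some $\beta<\nu$. Also $x_\nu$ is a bounded subset of $\nu$. This leaves at most $2^{<\nu}=\nu$ possibilities.

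(2) Clause (iii) is preserved by all unions. If $\mu<\lambda\in C$, then $\ell(\lambda)$ is a regular cardinal above $\mu$. At an inaccessible $\nu>\mu$, the bounded and nonstationary ideals are closed under unions of size $\mu$. The remaining instances of (i) and (ii) depend only on $x{\restriction}\mu$. ∎

**Lemma 3.12.** $CF(L_C)=C$.

*Proof.* If $\lambda\in C$, then the ideals $\{x\in L_C\mid x_\lambda\subseteq\xi\}$, for $\xi<\lambda$, witness that $\lambda\in CF(L_C)$.

Suppose that $\mu\notin C$ is regular and uncountable, and that $\langle J_\alpha\mid\alpha<\mu\rangle$ is an increasing chain of proper ideals with union $L_C$. By Lemma 3.11(2), the following holds.

$(*)$ There is no family $\langle z^\alpha\mid\alpha\in X\rangle$, with $X\subseteq\mu$ unbounded and $z^\alpha\in L_C\setminus J_\alpha$, for which $z^\alpha{\restriction}\mu$ takes fewer than $\mu$ values.

For otherwise $\mu$ of the $z^\alpha$ would have the same restriction, and their union would be a member of $L_C$ lying in no $J_\alpha$.

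Choose $x^\alpha\in L_C\setminus J_\alpha$ for each $\alpha<\mu$. If $\mu$ is a successor cardinal, then Lemma 3.11(1) contradicts $(*)$. So $\mu$ is inaccessible. By (1.4)(c), there is $\sigma<\mu$ with $E\cap\mu\subseteq\sigma$. Passing to a subsequence, we may assume that $x^\alpha{\restriction}\sigma$ has a constant value $t$.

Fix $\beta\in[\sigma,\mu)$. Write $x^\alpha=r^\alpha\cup s^\alpha$, where $r^\alpha$ is obtained from $x^\alpha$ by deleting the sections indexed by $(\beta,\mu)$, and $s^\alpha$ by deleting those indexed by $[\sigma,\beta]$. Neither interval meets $E$, so both sets belong to $L_C$. There are fewer than $\mu$ possibilities for $r^\alpha{\restriction}\mu$. So $(*)$ shows that $r^\alpha\in J_\alpha$, and hence $s^\alpha\notin J_\alpha$, for all sufficiently large $\alpha$. We can therefore choose
$$y^\beta\in L_C\setminus J_\beta\quad\text{with}\quad y^\beta{\restriction}(\beta+1)=t.$$

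Each $\operatorname{supp}(y^\beta)$ is nonstationary in $\mu$ and misses $[\sigma,\beta]$. By a diagonal intersection and (1.4)(c), there is a club $c\subseteq[\sigma,\mu)$ disjoint from $B$ and from all these supports. Put
$$y=\bigcup_{\beta\in c}y^\beta.$$
We claim that $y\in L_C$. By Lemma 3.11(2), it suffices to check (i) and (ii) at each regular uncountable $\nu\le\mu$.

If $c\cap\nu$ is bounded in $\nu$, then $y{\restriction}(\nu+1)$ is the union of $t{\restriction}(\nu+1)$ and the fewer than $\nu$ sets $y^\beta{\restriction}(\nu+1)$ with $\beta\in c\cap\nu$. This gives (ii). For (i), either $\nu<\sigma$ and $y_\nu=t_\nu$, or $\nu\notin E$ and the required bound on $|y_\nu|$ is $\nu$ itself.

If $c\cap\nu$ is unbounded in $\nu$, then $\nu\in c\cup\{\mu\}$. So $y_\nu=\emptyset$ and $\nu\notin B$, where we use (1.4)(a) when $\nu=\mu$. The club $c\cap\nu$ shows that $\operatorname{supp}(y)\cap\nu$ is nonstationary.

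Thus $y\in L_C$. But $y$ lies in no $J_\beta$, a contradiction. ∎

*Proof of Theorem 1.3.* We have $|L_C|\le\sup C\le\kappa=2^{<\kappa}$ and $CF(L_C)=C$. Apply Theorem 1.2. ∎

*Proof of Theorem 1.1.* Part (a) is the case $B=\emptyset$ of Theorem 1.3.

In (b), necessity is Lemma 2.1. For sufficiency, let $L=\prod C$ with the pointwise order. This is a $\sigma$-directed semilattice, and its coordinates show that $C\subseteq CF(L)$. We use [So, Proposition 2.2]: if $C=\operatorname{pcf}(C)$, $|C|<\min C$ and $\mu\notin C$ is regular, then every $\mu$-sequence in $\prod C$ has a pointwise bounded subsequence of length $\mu$. If $\langle J_\alpha\mid\alpha<\mu\rangle$ is an increasing chain of proper ideals, apply this to elements $f_\alpha\notin J_\alpha$. The resulting bound lies in no $J_\alpha$. Hence $CF(L)=C$, and Theorem 1.2 applies. ∎

Finally we prove Theorem 1.5 in a more general form. When $|D|\le\aleph_2$, both of the hypotheses below hold trivially.

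**Theorem 3.13.** *Theorem 1.5 remains true when the assumption $|D|\le\aleph_2$ is replaced by the following two assumptions.*

*(1) No inaccessible cardinal is $\le|D|$.*

*(2) Whenever $\aleph_0<\tau<\mu<\lambda\le|D|$ and $\tau,\mu,\lambda$ are regular, every stationary subset of $\{i<\lambda\mid\operatorname{cf}(i)=\tau\}$ is stationary in some ordinal of cofinality $\mu$.*

*Proof.* Suppose that (a) of Theorem 1.5 holds. Then $C$ is admissible by Theorem 2.5. A group of uncountable cardinality $\kappa$ has no member of its spectrum above $\kappa$, and is the union of a chain of $\operatorname{cf}(\kappa)$ subgroups of smaller cardinality. So (b) holds.

For the converse, let $C$ be admissible. By Theorem 1.3, it suffices to verify (1.4)(b) and (1.4)(c).

First note that if $D$ is stationary in an ordinal $\gamma$, then $\operatorname{cf}(\gamma)\in C$. Indeed, $\gamma$ is a limit cardinal, while $\operatorname{cf}(\gamma)\le|D|$ is a successor cardinal by (1). So $\gamma$ is singular and admissibility applies.

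In (1.4)(b), we may assume that $D$ is stationary in $\gamma$. Let $\lambda=\operatorname{cf}(\gamma)\in C$, and let $\langle\gamma_i\mid i<\lambda\rangle$ be increasing, continuous and cofinal in $\gamma$. For infinite regular $\tau<\lambda$, put
$$Z_\tau=\{i<\lambda\mid\operatorname{cf}(i)=\tau\text{ and }\gamma_i\in D\}.$$
Suppose that $Z_\tau$ is stationary. Then $\tau\in C$ by (1.4)(a). For each regular $\mu\in(\tau,\lambda)$, assumption (2) gives $j<\lambda$ of cofinality $\mu$ such that $D$ is stationary in $\gamma_j$. Hence $\mu\in C$. Thus all regular cardinals in $[\tau,\lambda]$ belong to $C$.

Since $\lambda$ is a successor cardinal, there are fewer than $\lambda$ values of $\tau$. So some club of limit ordinals in $\lambda$ avoids every nonstationary $Z_\tau$. Its image in $\gamma$ witnesses (1.4)(b).

Now let $\mu\notin C$ be inaccessible. Since $|D|<\mu$, both $D\cap\mu$ and $E\cap\mu$ are bounded in $\mu$. If $\mu$ is not a limit point of $C$, then $B\cap\mu$ is bounded as well. If it is a limit point, then $\mu$ is not Mahlo. As $B\setminus D$ consists of inaccessible cardinals, $B$ is again not stationary in $\mu$. This proves (1.4)(c). ∎
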